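\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\begin{document}

\title[Formality of Oeljeklaus-Toma manifolds]{Bott-Chern harmonic forms and formality of Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


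\begin{abstract}
We write down a basis of the Bott-Chern harmonic forms on Oeljeklaus-Toma manifolds of every type $(s,t)$.
We determine exactly which of these manifolds are weakly formal and which admit a geometrically Bott-Chern formal metric.
In contrast with Dolbeault formality, both properties depend on the multiplicative relations among the conjugates of the units.
We also find all types $(s,t)$ in which each property can fail.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold and $(A^{\ast,\ast}(X),\partial,\db)$ its algebra of complex differential forms.
Its Bott-Chern and Aeppli cohomologies are
\[
H_{BC}(X)=\frac{\ker\partial\cap\ker\db}{\im\partial\db},\qquad
H_{A}(X)=\frac{\ker\partial\db}{\im\partial+\im\db}.
\]
Given a Hermitian metric, a form $\theta$ is BC-harmonic if $\partial\theta=\db\theta=(\partial\db)^{\ast}\theta=0$, and each Bott-Chern class contains exactly one such form (\cite{S}).
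The metric is \emph{geometrically Bott-Chern formal} if the BC-harmonic forms are closed under the wedge product (\cite{AT}).
We use the same term for a manifold which has such a metric.

There is also a notion which does not involve a metric (\cite{MS}).
A morphism of graded-commutative bigraded bidifferential algebras is a weak equivalence if it induces isomorphisms on $H_{BC}$ and $H_{A}$.
The manifold $X$ is \emph{weakly formal} if a chain of weak equivalences joins $A^{\ast,\ast}(X)$ to an algebra on which $\partial\db=0$.
Both notions are obstructed by the triple Aeppli-Bott-Chern-Massey (ABC-Massey) products (\cite{AT,MS}).
If $\theta_{1},\theta_{2},\theta_{3}$ are closed forms of pure type with $\theta_{1}\theta_{2}=\partial\db\xi$ and $\theta_{2}\theta_{3}=\partial\db\xi'$, the product of their classes is
\[
\langle\theta_{1},\theta_{2},\theta_{3}\rangle=[\theta_{1}\xi'-\xi\theta_{3}]\in
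H_{A}(X)/\bigl(\theta_{1}H_{A}(X)+\theta_{3}H_{A}(X)\bigr).
\]
Here and below we usually omit the sign $\wedge$.

An Oeljeklaus-Toma manifold (OT-manifold) $X(K,U)$ of type $(s,t)$ is built from a number field $K$ with $s$ real and $2t$ non-real embeddings and a group $U$ of units of $K$ (\cite{OT}).
Istrati and Otiman computed its de Rham cohomology (\cite{IO}), and Otiman and Toma proved that its Fr\"olicher spectral sequence degenerates at $E_{1}$ (\cite{OTH}).
In \cite{K}, Kasuya found the $\db$-harmonic forms of a natural metric $h_{G}$ and deduced that every OT-manifold is geometrically Dolbeault formal.
He also studied the BC-harmonic forms when $t=1$.
Angella, Dubickas, Otiman and Stelzig then determined the additive structure of the double complex, and with it the Bott-Chern numbers, for all types (\cite{ADOS}).
As for products of Bott-Chern classes, Inoue surfaces are geometrically Bott-Chern formal (see \cite{AS}), while Sferruzza and Tomassini found a non-zero ABC-Massey product on a product of two of them (\cite{ST}).

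In this paper we settle the Bott-Chern counterpart of Kasuya's theorem for all OT-manifolds.
Call a set $S$ of embeddings $K\to\C$ a \emph{relation} if $\prod_{\sigma\in S}\sigma(u)=1$ for all $u\in U$.
For $X=X(K,U)$ we prove the following (Theorems \ref{main} and \ref{types}).
\begin{enumerate}
\item The BC-harmonic forms of $h_{G}$ have the explicit basis \eqref{basis}.
\item $X$ is weakly formal if and only if all its triple ABC-Massey products vanish, and this happens if and only if each relation contains all or none of the real embeddings.
\item $X$ has a geometrically Bott-Chern formal metric, invariant or not, if and only if $s=1$ and no two relations have exactly one element in common.
\item Let $p$ be the least prime factor of $n=s+2t$.
All OT-manifolds of type $(s,t)$ are weakly formal if and only if $s=1$, or $t<p$, or $s=2$ and $n$ is a power of $2$.
All of them are geometrically Bott-Chern formal if and only if $s=1$ and $n$ is prime.
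\end{enumerate}
In particular, OT-manifolds of type $(s,1)$ with $s\ge 2$ are weakly formal and geometrically Dolbeault formal but not geometrically Bott-Chern formal, and non-zero triple ABC-Massey products first occur in type $(2,2)$.
Following \cite{K}, we work first on a class of solvmanifolds containing the OT-manifolds.

\section{Bott-Chern harmonic forms on certain solvmanifolds}\label{harm}

Let $s,t\ge1$, let $\psi_{1},\dots,\psi_{t}\colon\R^{s}\to\C$ be linear, and let $G=\R^{s}\ltimes_{\phi}(\R^{s}\oplus\C^{t})$, where
\[
\phi(x)(y,z)=(e^{x_{1}}y_{1},\dots,e^{x_{s}}y_{s},e^{\psi_{1}(x)}z_{1},\dots,e^{\psi_{t}(x)}z_{t}).
\]
Let $\Lambda\subset\R^{s}$ and $\Delta\subset\R^{s}\oplus\C^{t}$ be lattices such that $\phi(\Lambda)$ preserves $\Delta$.
In Sections \ref{harm}--\ref{geom} we put $\Gamma=\Lambda\ltimes\Delta$ and $X=\Gamma\backslash G$.
The coordinates $w_{i}=y_{i}+\sqrt{-1}e^{x_{i}}$ and $z_{k}$ identify $G$ with $\HH^{s}\times\C^{t}$, where $\HH$ is the upper half-plane, and make $X$ a compact complex manifold.
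Put
\[
v_{i}=e^{x_{i}},\qquad \alpha_{i}=\partial x_{i},\qquad \omega_{i}=\alpha_{i}\bar\alpha_{i}=\frac{dw_{i}\,d\bar w_{i}}{4v_{i}^{2}},\qquad \beta_{k}=e^{-\psi_{k}(x)}dz_{k},
\]
and consider the left-invariant metric $h_{G}=4\sum\alpha_{i}\cdot\bar\alpha_{i}+\sum\beta_{k}\cdot\bar\beta_{k}$.
Up to the automorphism $y\mapsto -y$, this is the Hermitian manifold of \cite[Section 2]{K}; our $\alpha_{i}$ is half of the form so denoted there.
Since $v_{i}$ is pluriharmonic,
\begin{equation}\label{str}
\partial v_{i}=v_{i}\alpha_{i},\quad \db v_{i}=v_{i}\bar\alpha_{i},\qquad
\partial\theta=\theta\alpha_{i},\quad \db\theta=\theta\bar\alpha_{i}\quad\text{for }\theta\in\langle\alpha_{i},\bar\alpha_{i}\rangle .
\end{equation}
Thus $\db\alpha_{i}=\omega_{i}=-\partial\bar\alpha_{i}$.

Write $[s]=\{1,\dots,s\}$.
Let $\Sigma=[s]\sqcup\Sigma_{\C}$, where $\Sigma_{\C}$ indexes the $2t$ forms $dz_{k},d\bar z_{k}$.
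To the elements $\sigma\in\Sigma$ correspond the characters $\chi_{\sigma}=e^{x_{i}},e^{\psi_{k}},e^{\bar\psi_{k}}$ of $\R^{s}$.
For $S\subset\Sigma$ put
\[
S_{\R}=S\cap[s],\qquad S_{\C}=S\cap\Sigma_{\C},\qquad \check S=\Sigma\setminus S,\qquad \chi_{S}=\prod_{\sigma\in S}\chi_{\sigma}.
\]
We call $S$ a \emph{relation} if $\chi_{S}=1$ on $\Lambda$.
In that case $\chi_{S}$ is unitary on $\R^{s}$.
Since $\chi_{\Sigma}=\det\phi$ is positive and $\phi(\Lambda)$ preserves a lattice, $\chi_{\Sigma}=1$.
Hence complements of relations are relations.
With the usual multi-index notation, put
\[
\gamma_{S}=v_{S_{\R}}\,\omega_{S_{\R}}\,dz_{S_{\C}}\qquad(S\subset\Sigma).
\]
This is a closed form of pure type on $G$, and $\gamma_{\Sigma}$ is a non-zero constant multiple of the volume form.

Let $W_{i}=\langle1,\alpha_{i},\bar\alpha_{i},\omega_{i}\rangle$ and $W=W_{1}\otimes\dots\otimes W_{s}$.
As double complexes,
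\begin{equation}\label{split}
\begin{aligned}
W_{i}&=\langle1\rangle\oplus R_{i}, & R_{i}&=\langle\alpha_{i},\bar\alpha_{i},\omega_{i}\rangle,\\
v_{i}W_{i}&=L_{i}\oplus\langle v_{i}\omega_{i}\rangle,\qquad & L_{i}&=\langle v_{i},\partial v_{i},\db v_{i}\rangle .
\end{aligned}
\end{equation}
Define
\[
D=\bigoplus_{(m,T)}v_{1}^{m_{1}}\cdots v_{s}^{m_{s}}\,W\,dz_{T}\subset A^{\ast,\ast}(X),
\]
where the sum is over the $m\in\Z_{\ge0}^{s}$ and $T\subset\Sigma_{\C}$ such that $e^{\sum m_{i}x_{i}}\chi_{T}=1$ on $\Lambda$.
Since $T$ determines $m$, this is a finite-dimensional subalgebra.
It is stable under $\partial$, $\db$ and conjugation.
The summands with some $m_{i}\ge2$ form a differential ideal $D''$, and $D=D'\oplus D''$ with
\[
D'=\bigoplus_{S\text{ a relation}}D_{S},\qquad D_{S}=v_{S_{\R}}W\,dz_{S_{\C}}.
\]

We will use the following criterion: a morphism of bounded double complexes which commutes with conjugation and is an isomorphism on $\db$-cohomology is an isomorphism on $H_{BC}$ and $H_{A}$ (\cite{St}, \cite[Section 2]{MS}).
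The next lemma is a reformulation of known results; for OT-manifolds a model of this kind is used in \cite{ADOS}.

\begin{lemma}\label{model}
If the Fr\"olicher spectral sequence of $X$ degenerates at $E_{1}$, then $A^{\ast,\ast}(X)\leftarrow D\to D/D''$ are weak equivalences, and $H_{BC}(D')\cong H_{BC}(X)$.
\end{lemma}

\begin{proof}
For an integer $k$ we have $\db v_{i}^{k}=kv_{i}^{k}\bar\alpha_{i}$ and $\db(v_{i}^{k}\alpha_{i})=(1-k)v_{i}^{k}\omega_{i}$.
So $H_{\db}(v_{i}^{k}W_{i})$ is $\langle1,\bar\alpha_{i}\rangle$ for $k=0$, is $\langle v_{i}\alpha_{i},v_{i}\omega_{i}\rangle$ for $k=1$, and is zero otherwise.
By the K\"unneth formula, $H_{\db}(D'')=0$, and $H_{\db}(D')$ has the basis $v_{S_{\R}}\bar\alpha_{I}\alpha_{S_{\R}}dz_{S_{\C}}$, where $I\subset[s]$ and $S$ is a relation.
Under our hypothesis these forms are a basis of $H_{\db}(X)$ by \cite[Corollary 2.4]{K}.
Now apply the criterion.
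\end{proof}

We now construct the harmonic forms.
For $i\ne j$, \eqref{str} shows that the $(1,1)$-form
\[
\delta_{ij}=\omega_{i}v_{j}+\bar\alpha_{i}\,\partial v_{j}-\alpha_{i}\,\db v_{j}
\]
is closed.
Let $I=\{i_{1}<\dots<i_{a}\}$ and $J=\{j_{1}<\dots<j_{b}\}$ be disjoint subsets of $[s]$, and put
\[
C_{I,J}=R_{i_{1}}\cdots R_{i_{a}}L_{j_{1}}\cdots L_{j_{b}}.
\]
The group $\mathfrak S_{I}\times\mathfrak S_{J}$ acts on this double complex by permuting the indices.
Let $\Alt=\sum_{g}\operatorname{sgn}(g)\,g$, the sum being over this group.
Put
\[
\rho_{k}=
\begin{cases}
\partial v_{j_{a+1}}\cdots\partial v_{j_{a+k}}\,\db v_{j_{a+k+1}}\cdots\db v_{j_{b}} & (a\le b,\ 0\le k\le b-a),\\
\omega_{i_{b+1}}\,\alpha_{i_{b+2}}\cdots\alpha_{i_{b+k}}\,\bar\alpha_{i_{b+k+1}}\cdots\bar\alpha_{i_{a}} & (a>b,\ 1\le k\le a-b),
\end{cases}
\]
and, for $k$ in the same ranges,
\[
\Phi^{k}_{I,J}=\Alt\Bigl(\rho_{k}\prod_{r=1}^{\min(a,b)}\delta_{i_{r}j_{r}}\Bigr).
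\]
Empty products are $1$.
The bidegree of $\Phi^{k}_{I,J}$ is $(a+k,b-k)$ if $a\le b$, and $(b+k,a+1-k)$ if $a>b$.

\begin{thm}\label{harmonic}
The forms
\begin{equation}\label{basis}
\Phi^{k}_{I,J}\wedge\gamma_{S\setminus J}\qquad(S\text{ a relation},\ I\subset[s]\setminus S_{\R},\ J\subset S_{\R})
\end{equation}
are linearly independent and BC-harmonic for $h_{G}$.
If the Fr\"olicher spectral sequence of $X$ degenerates at $E_{1}$, they are a basis of the BC-harmonic forms.
\end{thm}

\begin{proof}
For a relation $S$ we have $D_{S}=\chi_{S}W\beta_{S_{\C}}$ and $\bar\chi_{S}=\chi_{\check S}$.
So the conjugate-linear Hodge star maps $D_{S}$ onto $D_{\check S}$.
Therefore $\partial^{\ast}$ and $\db^{\ast}$ preserve $D_{S}$, and can be computed in this finite-dimensional space.
By \eqref{split},
\[
D_{S}=\bigoplus_{I\subset[s]\setminus S_{\R},\ J\subset S_{\R}}C_{I,J}\,\gamma_{S\setminus J}
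\]
is an orthogonal sum of double complexes.
Fix a summand and identify it with $C=C_{I,J}$.
By a monomial of $C$ we mean a product of letters, one taken from the basis \eqref{split} of each $R_{i}$ and each $L_{j}$.
The monomials are orthogonal, and their norms depend only on their degrees.
In view of Lemma \ref{model}, it is enough to show that the forms $\Phi^{k}=\Phi^{k}_{I,J}$ are a basis of the BC-harmonic elements of $C$.

We first count dimensions.
By the K\"unneth formula, $H_{\db}(C)$ and $H_{\partial}(C)$ are one-dimensional, of bidegrees $(b,a)$ and $(a,b)$.
A bounded double complex is a direct sum of squares and zigzags (\cite{St}), and each zigzag contributes $2$ to $\dim H_{\db}+\dim H_{\partial}$.
So $C$ contains just one zigzag.
Its end at $(b,a)$ meets no $\db$-arrow, and its end at $(a,b)$ meets no $\partial$-arrow.
If $a>b$, its closed components are $a-b$ components of degree $a+b+1$.
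If $a\le b$, they are $b-a+1$ components of degree $a+b$.
Hence $\dim H_{BC}(C)$ is the number of forms $\Phi^{k}$.

Next, $\Phi^{k}\neq0$.
In the expansion of $\rho_{k}\prod\delta_{i_{r}j_{r}}$, the monomial $\mu=\rho_{k}\prod\bar\alpha_{i_{r}}\partial v_{j_{r}}$ has more letters $\bar\alpha_{i}$, $i\in I$, than any other, and permutations preserve the number of such letters.
Since $\mu$ has at most one letter of even degree, a permutation $g$ with $g\mu=\pm\mu$ satisfies $g\mu=\operatorname{sgn}(g)\mu$.
So $\mu$ has a non-zero coefficient in $\Phi^{k}$.
The $\Phi^{k}$ have different bidegrees, so they are independent.

It remains to see that they are harmonic.
A monomial with two letters $\omega_{i}$, or with two letters $v_{j}$, is fixed by a transposition and is killed by $\Alt$.
Thus $\Alt(C)$ is concentrated in degrees $a+b-1$, $a+b$ and $a+b+1$.
It is stable under $\partial$, $\db$ and their adjoints.
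If $a\le b$, then $\Phi^{k}$ is closed by construction, and $(\partial\db)^{\ast}\Phi^{k}=0$ because its degree is $a+b-2$.

If $a>b$, then $\Phi^{k}$ is closed because its degree is $a+b+1$.
Let $SU(2)$ act by algebra automorphisms which fix the $v_{i}$ and act on each $\langle\alpha_{i},\bar\alpha_{i}\rangle$ as on the standard representation $V$.
The action on $C$ is unitary and commutes with $\Alt$, and the forms $\omega_{i}$ and $\delta_{ij}$ are fixed.
By \eqref{str}, conjugation by $g\in SU(2)$ transforms the pair $(\partial,\db)$ by the same matrix as $(\alpha_{i},\bar\alpha_{i})$.
So $g$ commutes with $\partial\db$, and hence with $(\partial\db)^{\ast}$.
Now $\Alt$ of a monomial depends symmetrically on its letters of degree one with index in $I$, and likewise for $J$.
Therefore $\Phi^{k}$ lies in an equivariant image of $\operatorname{Sym}^{a-b-1}V$.
The part of $\Alt(C)$ of degree $a+b-1$ is zero if $b=0$, and is a quotient of $\operatorname{Sym}^{a}V\otimes\operatorname{Sym}^{b-1}V$ otherwise.
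By the Clebsch-Gordan formula it contains only representations $\operatorname{Sym}^{r}V$ with $r\ge a-b+1$.
Schur's lemma gives $(\partial\db)^{\ast}\Phi^{k}=0$.
\end{proof}

\section{Weak formality of certain solvmanifolds}\label{weak}

We call a relation $S$ \emph{separating} if $S_{\R}\ne\emptyset$ and $S_{\R}\neq[s]$.
A product of two Inoue surfaces of type $S_{M}$ belongs to our class and has a separating relation, so the next statement extends the example of \cite{ST} mentioned in the introduction.

\begin{prop}\label{massey}
If there is a separating relation, then $X$ has a non-zero triple ABC-Massey product.
\end{prop}

\begin{proof}
Let $S$ be separating, and choose $j\in S_{\R}$ and $i\in[s]\setminus S_{\R}$.
The forms
\[
\theta=\partial v_{j}\,\gamma_{S\setminus\{j\}}\in D_{S},\qquad \zeta=\db v_{i}\,\gamma_{\check S\setminus\{i\}}\in D_{\check S}
\]
are closed and of pure type.
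By \eqref{str},
\begin{align*}
\omega_{i}\theta&=\partial\db\bigl(v_{j}\alpha_{i}\gamma_{S\setminus\{j\}}\bigr), & \theta\omega_{j}&=0,\\
\omega_{j}\zeta&=\partial\db\bigl(v_{i}\bar\alpha_{j}\gamma_{\check S\setminus\{i\}}\bigr), & \omega_{i}\zeta&=0,
\end{align*}
and both primitives are forms on $X$.
The first line shows that $\langle\omega_{i},\theta,\omega_{j}\rangle$ is defined and is represented by $-\alpha_{i}\gamma_{S}$.
By the second line and Stokes' theorem, the functional $\int_{X}(\,\cdot\,)\wedge\zeta$ on $H_{A}(X)$ vanishes on $\omega_{i}H_{A}(X)+\omega_{j}H_{A}(X)$.
But $\alpha_{i}\gamma_{S}\zeta=\pm\gamma_{\Sigma}$ has non-zero integral.
\end{proof}

For the converse we have to make $\partial\db$ vanish on $W$ without losing the product or changing the cohomology.
Let $\cI\subset W$ be the ideal generated by the forms
\[
\xi_{ij}=(\alpha_{i}-\alpha_{j})(\bar\alpha_{i}-\bar\alpha_{j})\qquad(i\ne j),
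\]
and let $N=\{\theta\in v_{[s]}W:\cI\theta=0\}$.
Both are bigraded $W$-modules and are stable under conjugation.

\begin{lemma}\label{ideal}
$\cI$ and $N$ are stable under $\partial$ and $\db$.
The maps $W\to W/\cI$ and $N\to v_{[s]}W$ are isomorphisms on $\db$-cohomology, and $\partial\db=0$ on $W/\cI$ and on $N$.
\end{lemma}

\begin{proof}
We have
\[
\db\xi_{ij}=(\omega_{i}-\omega_{j})(\bar\alpha_{i}-\bar\alpha_{j})=-\omega_{i}\bar\alpha_{j}-\omega_{j}\bar\alpha_{i}=-\bar\alpha_{i}\xi_{ij}.
\]
So $\cI$ is stable under $\db$, and by conjugation under $\partial$.

Let $\iota$ be the odd derivation of $W$ with $\iota\alpha_{i}=0$ and $\iota\bar\alpha_{i}=1$ for all $i$.
It kills each $\xi_{ij}$, so it preserves $\cI$.
The derivation $\db\iota+\iota\db$ sends $\alpha_{i}$ to $-\alpha_{i}$ and $\bar\alpha_{i}$ to $0$, so it is multiplication by $-p$ on $W^{p,q}$.
Since $\cI^{0,q}=0$, we get $H_{\db}(\cI)=0$.

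On $W_{i}$ we have $\partial\db=0$, and $\partial$ and $\db$ take values in $\langle\omega_{i}\rangle$.
Hence $\partial\db W\subset\sum_{i\ne j}\omega_{i}\omega_{j}W$.
This lies in $\cI$ because $\omega_{i}\omega_{j}=\omega_{i}\xi_{ij}$.

Finally, pair $W$ with $v_{[s]}W$ by taking the coefficient of $v_{[s]}\omega_{[s]}$ in the product.
The pairing is perfect.
By \eqref{split}, this coefficient vanishes on $\partial(v_{[s]}W)$ and $\db(v_{[s]}W)$.
So the pairing identifies $v_{[s]}W$ with the dual double complex of $W$, up to a shift.
As $\cI$ is an ideal, $N$ is the annihilator of $\cI$ for the pairing.
Thus $N$ is a double subcomplex dual to $W/\cI$, and $v_{[s]}W/N$ is dual to $\cI$.
The assertions on $N$ follow.
\end{proof}

\begin{thm}\label{weakthm}
Suppose that the Fr\"olicher spectral sequence of $X$ degenerates at $E_{1}$.
The following are equivalent.
\begin{enumerate}
\item $X$ is weakly formal.
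\item All triple ABC-Massey products on $X$ vanish.
\item There is no separating relation.
\end{enumerate}
When they hold, the chain of weak equivalences can be chosen compatible with conjugation.
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) holds in general (\cite{MS}), and (2)$\Rightarrow$(3) is Proposition \ref{massey}.
Assume (3).
Let $P_{0}$ and $P_{1}$ be the spans of the forms $dz_{S_{\C}}$ for the relations $S$ with $S_{\R}=\emptyset$ and with $S_{\R}=[s]$, respectively.
Then $P_{0}P_{0}\subset P_{0}$, $P_{0}P_{1}\subset P_{1}$, and
\[
D/D''=(W\otimes P_{0})\oplus(v_{[s]}W\otimes P_{1}).
\]
The second summand has square zero, since in $D$ its square lies in $D''$.
Hence $B=(W\otimes P_{0})\oplus(N\otimes P_{1})$ is a subalgebra of $D/D''$.
Since $\cI N=0$, the subspace $\cI\otimes P_{0}$ is an ideal of $B$.
We obtain morphisms
\[
A^{\ast,\ast}(X)\longleftarrow D\longrightarrow D/D''\longleftarrow B\longrightarrow\bigl((W/\cI)\otimes P_{0}\bigr)\oplus(N\otimes P_{1}),
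\]
all commuting with conjugation.
The differentials vanish on $P_{0}$ and $P_{1}$.
By Lemmas \ref{model} and \ref{ideal}, the morphisms are weak equivalences and $\partial\db=0$ on the last algebra.
\end{proof}

\section{Geometric Bott-Chern formality of certain solvmanifolds}\label{geom}

Massey products cannot rule out geometrically Bott-Chern formal metrics on a weakly formal manifold, so we argue pointwise.
Put $\kappa=\sqrt{-1}\sum_{i}\omega_{i}$.
This is a closed semi-positive $(1,1)$-form of rank $s$.
Since $\partial\db(\alpha_{i}\bar\alpha_{j})=-\omega_{i}\omega_{j}$, we have $[\kappa]^{2}=0$ in $H_{BC}(X)$.

Let $\TT=(\R^{s}\oplus\C^{t})/\Delta$.
This torus acts holomorphically, by translations, on the covering $\Delta\backslash G=\R^{s}\times\TT$ of $X$.
For $s=1$ we shall use that the image of $\C^{t}$ is dense in $\TT$.
Indeed, the projection of $\Delta$ to $\R$ is a non-zero subgroup stable under multiplication by $e^{\lambda}$ for $\lambda\in\Lambda$, so it is dense.

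\begin{lemma}\label{rigid}
Let $f$ be a smooth real function on $X$ such that $\eta=\kappa+\sqrt{-1}\partial\db f$ satisfies $\eta^{2}=0$.
Then $s=1$, and there is a non-empty open interval $O\subset\R$ such that $\eta$ is a nowhere zero multiple of $\kappa$ on $O\times\TT$.
\end{lemma}

\begin{proof}
The rank of $\eta$ is at most one everywhere.
Let $Z$ be the set on which $f$ attains its minimum.
On $Z$ we have $\eta\ge\kappa$, so $s=1$.

Let $\Omega$ be the open set on which $\eta$ has positive trace.
It contains $Z$, and on it $\eta$ is semi-positive of rank one.
Since $\eta$ is closed, its kernel defines a foliation of $\Omega$ by complex hypersurfaces.
Lift everything to $\HH\times\C^{t}$, and let $Y$ be a connected local leaf through a point $(w_{0},z_{0})\in Z$.
On $Y$ we have $\sqrt{-1}\partial\db f=-\kappa\le0$.
By the strong minimum principle, $f$ is constant on $Y$.
Then $\kappa|_{Y}=0$, so $Y$ is an open subset of $\{w_{0}\}\times\C^{t}$, and it is contained in $Z$.
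Thus $Z$ meets $\{w_{0}\}\times\C^{t}$ in an open and closed set, and so contains it.

By density, $Z$ contains a whole fibre $\{x_{0}\}\times\TT$.
By compactness, $\Omega$ contains $O\times\TT$ for an interval $O$ around $x_{0}$.
When $\log\operatorname{Im}w\in O$, the function $f(w,\cdot)$ is bounded and plurisubharmonic on $\C^{t}$, hence constant.
By density again, $f$ depends only on $x$ on $O\times\TT$.
There $\eta=(1+f''-f')\kappa$, and $\eta$ does not vanish.
\end{proof}

\begin{thm}\label{geomthm}
Suppose that the Fr\"olicher spectral sequence of $X$ degenerates at $E_{1}$.
The following are equivalent.
\begin{enumerate}
\item Some Hermitian metric on $X$ is geometrically Bott-Chern formal.
\item The metric $h_{G}$ is geometrically Bott-Chern formal.
\item $s=1$, and there are no relations $S,S'$ with $S\cap S'=\{1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3).
If $D_{S}D_{S'}\ne0$, then $S_{\C}\cap S'_{\C}=\emptyset$, so $S\cap S'=\emptyset$ and $D_{S}D_{S'}\subset D_{S\cup S'}$.
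Thus $D'$ is an algebra.
Since $s=1$, we have $\partial\db=0$ on $D'$, and hence $(\partial\db)^{\ast}=0$ on $D'$ by the beginning of the proof of Theorem \ref{harmonic}.
By Lemma \ref{model}, the space of BC-harmonic forms is $D'\cap\ker\partial\cap\ker\db$, which is an algebra.
This proves (2), and (2) implies (1).

Now fix a metric as in (1).
A product of BC-harmonic forms whose Bott-Chern class is zero must vanish identically.
The harmonic representative $\eta$ of $[\kappa]$ is real by uniqueness, and $\eta^{2}=0$.
Lemma \ref{rigid} gives $s=1$ and an interval $O$.
We drop the index $1$ from $v_{1}$ and $w_{1}$.

Suppose that $\{1\}\cup T$ and $\{1\}\cup T'$ are relations, with $T,T'\subset\Sigma_{\C}$ disjoint.
Then $\theta_{0}=dw\,dz_{T}$ and $\theta'_{0}=d\bar w\,dz_{T'}$ are closed forms on $X$, and
\[
\kappa\theta_{0}=\kappa\theta'_{0}=0,\qquad 0\ne\theta_{0}\theta'_{0}=\pm2\,\partial\db\bigl(v^{2}dz_{T}dz_{T'}\bigr),
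\]
where $v^{2}dz_{T}dz_{T'}\in D$.
Hence the harmonic representatives $\theta=\theta_{0}+\partial\db\xi$ and $\theta'=\theta'_{0}+\partial\db\xi'$ satisfy
\[
\eta\theta=\eta\theta'=\theta\theta'=0.
\]

We work on $O\times\TT$, where $\eta$ is a nowhere zero multiple of $dw\,d\bar w$.
There
\[
\theta=dw\,\theta_{1}+d\bar w\,\theta_{2}+dw\,d\bar w\,\theta_{3},\qquad
\theta'=dw\,\theta'_{1}+d\bar w\,\theta'_{2}+dw\,d\bar w\,\theta'_{3},
\]
where the $\theta_{r},\theta'_{r}$ ($r=1,2,3$) involve only the differentials $dz_{k},d\bar z_{k}$.
Since $\theta$ and $\theta'$ are closed, $\theta_{1},\theta_{2},\theta'_{1},\theta'_{2}$ are killed by the exterior derivative along $\C^{t}$.
Expand these four forms in Fourier series on $\TT$, indexed by the dual lattice of $\Delta$.
For $\nu\neq0$ in this lattice, the $1$-form $\nu|_{\C^{t}}$ is non-zero by density.
Its product with each Fourier coefficient of index $\pm\nu$ vanishes, so it divides these coefficients.
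Hence the product of a coefficient of index $\nu$ with one of index $-\nu$ is zero.
As $\theta_{3}$ and $\theta'_{3}$ do not contribute to $\theta\theta'$, it follows that
\[
\av(\theta\theta')=\av(\theta)\av(\theta'),
\]
where $\av$ denotes the average over $\TT$.

Averaging commutes with $\partial$ and $\db$.
The coefficients of $\av(\xi)$ in the coframe $dw,d\bar w,dz_{k},d\bar z_{k}$ depend only on $v$.
So $\av(\theta)-\theta_{0}=\partial\db\av(\xi)$ is divisible by $dw\,d\bar w$, and the same holds for $\av(\theta')-\theta'_{0}$.
We conclude that $0=\av(\theta\theta')=\theta_{0}\theta'_{0}$, a contradiction.
\end{proof}

\begin{rem}
Geometric Bott-Chern formality is also the subject of the recent preprints \cite{P1,P2}; the second excludes such metrics on Vaisman manifolds of dimension at least three.
We have not compared the arguments in detail, and we claim no priority for the elementary inequality $\eta\geq\kappa$ which opens the proof of Lemma \ref{rigid}, or for individual examples with $s=1$.
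\end{rem}

\section{Oeljeklaus-Toma manifolds}

Let $K$ be a number field of degree $n=s+2t$, with $s,t\ge1$.
Denote its real embeddings by $\sigma_{1},\dots,\sigma_{s}$ and the others by $\sigma_{s+k},\bar\sigma_{s+k}$, $1\le k\le t$.
A group $U$ of totally positive units is \emph{admissible} if $u\mapsto(\log\sigma_{1}(u),\dots,\log\sigma_{s}(u))$ maps it isomorphically onto a lattice $\Lambda\subset\R^{s}$.
Such groups always exist.
Through $\sigma_{1},\dots,\sigma_{s+t}$ the group $U\ltimes\mathcal O_{K}$ acts on $\HH^{s}\times\C^{t}$ by affine maps, and the quotient is the OT-manifold $X(K,U)$ (\cite{OT}).

Let $\Delta$ be the image of $\mathcal O_{K}$ in $\R^{s}\oplus\C^{t}$, and choose linear maps $\psi_{k}$ with $e^{\psi_{k}}=\sigma_{s+k}$ on $\Lambda\cong U$.
Then $X(K,U)$ is the solvmanifold $\Gamma\backslash G$ of Section \ref{harm} (\cite{KV}).
The set $\Sigma$ becomes the set of all embeddings of $K$, and the relations are those defined in the introduction.
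The Galois group $\cG$ of the normal closure of $K$ in $\C$ acts faithfully and transitively on $\Sigma$, and it permutes the relations.

\begin{thm}[\cite{OTH}]\label{deg}
For every admissible $U$, the Fr\"olicher spectral sequence of $X(K,U)$ degenerates at $E_{1}$.
\end{thm}

\begin{thm}\label{main}
Let $X=X(K,U)$ be an OT-manifold of type $(s,t)$.
\begin{enumerate}
\item The forms \eqref{basis} are a basis of the BC-harmonic forms of $(X,h_{G})$.
\item If each relation contains all or none of the real embeddings, then $X$ is weakly formal.
Otherwise $X$ has a non-zero triple ABC-Massey product, and is not weakly formal.
\item If $s=1$ and no two relations have exactly one element in common, then $h_{G}$ is geometrically Bott-Chern formal.
Otherwise no Hermitian metric on $X$ is geometrically Bott-Chern formal.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Theorem \ref{deg} with Theorems \ref{harmonic}, \ref{weakthm} and \ref{geomthm}.
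In (3), the common element of two relations can be moved to $\sigma_{1}$ by $\cG$.
\end{proof}

\begin{rem}
For $t=1$ and $s\ge2$, the list in \cite[Proposition 4.1]{K} (arXiv version) is incomplete, since it contains only monomials.
For example, $\omega_{1}\alpha_{2}-\omega_{2}\alpha_{1}$ is BC-harmonic of bidegree $(2,1)$, in agreement with the Bott-Chern numbers of \cite{ADOS}.
\end{rem}

Recall that $X(K,U)$ is of simple type if $U$ lies in no proper subfield of $K$.

\begin{cor}\label{nonsimple}
An OT-manifold which is not of simple type is never geometrically Bott-Chern formal, and it is weakly formal if and only if $s=1$.
An OT-manifold with $s\ge2$ which has a pluriclosed metric is not weakly formal.
\end{cor}

\begin{proof}
Let $U\subset F\subsetneq K$, and partition $\Sigma$ according to the restriction to $F$.
By admissibility, different real embeddings lie in different parts.
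The part containing $\sigma_{1}$ is stable under conjugation, so $d=[K:F]$ is odd.
From $N_{F/\Q}(u)^{d}=N_{K/\Q}(u)=1$ we get $N_{F/\Q}(u)=1$ for $u\in U$.
So every set of representatives of the parts is a relation.
As $d>1$, there are two such sets meeting exactly in $\sigma_{1}$, and for $s\ge2$ there is one which contains $\sigma_{1}$ but not $\sigma_{2}$.

If there is a pluriclosed metric, then $\{\sigma_{1},\sigma_{s+1},\bar\sigma_{s+1}\}$ is a relation after relabelling (\cite{O}; see also \cite{ADOS}).
It is separating for $s\ge2$.
\end{proof}

\section{Formality of OT-manifolds of a given type}

We now find the types in which the conditions of Theorem \ref{main} can fail.
Let $\cL\subset\Q^{\Sigma}$ be the span of the vectors $m\in\Z^{\Sigma}$ such that $\prod_{\sigma}\sigma(u)^{m_{\sigma}}=1$ for all $u\in U$.
It is stable under $\cG$ and contains the characteristic function of each relation, in particular $\mathbf 1=(1,\dots,1)$.
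By admissibility,
\begin{equation}\label{adm}
\text{no non-zero element of $\cL$ is supported on }\{\sigma_{1},\dots,\sigma_{s}\}.
\end{equation}
Let $(e_{\sigma})$ be the standard orthonormal basis of $\Q^{\Sigma}$, let $c\in\cG$ be complex conjugation, and let $p$ be the least prime factor of $n$.

\begin{lemma}\label{small}
If $t<p$, then $\cL=\Q\mathbf 1$. In particular the only relations are $\emptyset$ and $\Sigma$.
\end{lemma}

\begin{proof}
Put $\ell=\dim\cL$, and let $\cL^{+}$ be the subspace fixed by $c$.
By \eqref{adm}, $\dim\cL^{+}\le t$.
Let $\pi$ and $\pi^{+}$ be the orthogonal projections onto $\cL$ and $\cL^{+}$.
By transitivity, $\|\pi e_{\sigma}\|^{2}=\ell/n$ for all $\sigma$.
If $\sigma$ is real, then $\pi e_{\sigma}$ is fixed by $c$, so it equals $\pi^{+}e_{\sigma}$.
Hence
\[
t\ge\dim\cL^{+}=\sum_{\sigma}\|\pi^{+}e_{\sigma}\|^{2}\ge\frac{s\ell}{n}.
\]
If $n$ is composite, then $n\ge p^{2}$, and therefore
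\[
\ell\le\frac{tn}{n-2t}\le\frac{(p-1)p^{2}}{p^{2}-2p+2}<p+1.
\]
Thus $\ell\le p$, and this is also true if $n=p$.

Suppose that $\ell>1$.
Call $\sigma$ and $\sigma'$ equivalent if $m_{\sigma}=m_{\sigma'}$ for all $m\in\cL$.
There are $r>1$ classes, each of size $n/r$.
The image of $\cG$ in $GL(\cL)$ permutes them transitively, so $r$ divides its order.
This image acts faithfully on $\cL\cap\mathbf 1^{\perp}\cong\Q^{\ell-1}$.
By Minkowski's bound (see \cite{Se}), the exponent of a prime $q$ in the order of a finite subgroup of $GL_{\ell-1}(\Q)$ is at most $\sum_{k\ge0}\lfloor(\ell-1)/(q^{k}(q-1))\rfloor$.
All prime factors of $r$ are at least $p$, and $\ell\le p$.
It follows that $r=\ell=p$.

If $n=p$, this gives $\cL=\Q^{\Sigma}$, contrary to \eqref{adm}.
Otherwise each class has at least $p>t$ elements.
Since $c$ moves only $2t$ embeddings, it cannot interchange two classes.
Then $\cL=\cL^{+}$ and $p=\ell\le t$, again a contradiction.
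\end{proof}

\begin{lemma}\label{two}
If $s=2$ and $n$ is a power of $2$, there is no separating relation.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $\cG$ containing $c$.
It is transitive on $\Sigma$, because $n$ is a power of $2$.
Let $\tau$ be a central involution of $P$.
It has no fixed point on $\Sigma$ and preserves the fixed set of $c$, so $\tau\sigma_{1}=\sigma_{2}$.

Let $E=\{m\in\Z^{\Sigma}:\tau m=-m\}$.
Choose one $\sigma$ in each orbit of $\tau$, and identify $E$ with $\Z^{n/2}$ by the basis $e_{\sigma}-e_{\tau\sigma}$.
Then $P$ acts by signed permutation matrices, transitively on the coordinates.
A matrix without minus signs is an even permutation of $\Sigma$, and a single change of sign is a transposition of $\Sigma$.
Now $c$ is a product of $t=n/2-1$ transpositions, and $t$ is odd because $n\geq 4$.
So the matrix of $c$ has an odd number of minus signs.

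Suppose that there is a separating relation.
Applying $1-\tau$ to its characteristic function, we see that $E'=E\cap\cL$ is non-zero.
It is a $P$-stable direct summand of the group $E$, so its reduction $\overline{E'}\subset\mathbb F_{2}^{n/2}$ has dimension $\operatorname{rank}E'$.
Every non-zero $P$-stable subspace of $\mathbb F_{2}^{n/2}$ contains a non-zero fixed vector, and this vector must be $(1,\dots,1)$.
Hence some $m\in E'$ has all its coordinates odd.
Then $(m-cm)/2$ lies in $E'$.
The sum of its coordinates is a sum of an odd number of coordinates of $m$, so it is odd.
Therefore the orthogonal space of $\overline{E'}$, which is $P$-stable, does not contain $(1,\dots,1)$, and must be zero.
Thus $E'=E$ and $e_{\sigma_{1}}-e_{\sigma_{2}}\in\cL$, contrary to \eqref{adm}.
\end{proof}

For the constructions we use a standard consequence of weak approximation.
Let $F$ be a number field with real places $\nu_{1},\dots,\nu_{r}$, let $d\geq2$, and let $0\le s_{i}\le d$ with $s_{i}\equiv d\pmod2$.
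Then there is an extension $K/F$ of degree $d$ with exactly $s_{i}$ real places over $\nu_{i}$.
One takes a monic polynomial over $F$ which is Eisenstein at a finite place, and which at $\nu_{i}$ is close to a separable polynomial with $s_{i}$ real roots.
For $F=\Q$ one can also make the Galois group symmetric, by prescribing the factorizations modulo three further primes.

\begin{lemma}\label{exist}
Suppose that $n=ed$ and $s=s_{1}+\dots+s_{r}$, where
\[
2\le r\le e,\quad r\equiv e \pmod 2,\qquad 1\le s_{i}\le d-2,\quad s_{i}\equiv d\pmod 2.
\]
Then some OT-manifold of type $(s,t)$ has a separating relation.
\end{lemma}

\begin{proof}
Choose $F$ of degree $e$ with $r$ real places, and $K/F$ as above.
By Dirichlet's theorem for $K$ and $F$, the logarithmic vectors of the units with $N_{K/F}(u)=1$ span the space of vectors whose coordinates over each infinite place of $F$ have sum zero.
Over each $\nu_{i}$ there is a complex place of $K$.
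So this space projects onto the space $\R^{s}$ of the coordinates at the real places.
Choose $s$ such units with independent projections.
Their squares generate an admissible group $U$.
The embeddings over $\nu_{1}$ form a relation which contains exactly $s_{1}$ real embeddings, and $0<s_{1}<s$.
\end{proof}

\begin{thm}\label{types}
Let $s,t\ge1$, and let $p$ be the least prime factor of $n=s+2t$.
\begin{enumerate}
\item All OT-manifolds of type $(s,t)$ are weakly formal if and only if $s=1$, or $t<p$, or $s=2$ and $n$ is a power of $2$.
\item All OT-manifolds of type $(s,t)$ are geometrically Bott-Chern formal if and only if $s=1$ and $n$ is prime.
\item There is always a weakly formal OT-manifold of type $(s,t)$.
There is a geometrically Bott-Chern formal one if and only if $s=1$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Theorem \ref{main} throughout.

(1) In the three listed cases there is no separating relation: this is clear for $s=1$, and the other cases are Lemmas \ref{small} and \ref{two}.
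In the remaining cases $s\ge2$ and $t\ge p$, and we apply Lemma \ref{exist}.

If $n$ is odd, take $e=p$, $d=n/p$ and $r=\min(s,p)$.
Then $s$, $d$ and $r$ are odd and at least $3$.
Since $s=pd-2t\le p(d-2)$, we have $r\le s\le r(d-2)$.
So $s$ is a sum of $r$ odd numbers between $1$ and $d-2$.

If $n$ is even and $s\ge4$, take $e=r=2$ and $d=n/2$.
Then $s$ is even and $4\le s\le2(d-2)$.
So $s$ is a sum of two numbers between $1$ and $d-2$ with the parity of $d$.

If $s=2$, write $n=2^{k}d$ with $k\ge1$ and $d\ge3$ odd.
Take $e=2^{k}$, $r=2$ and $s_{1}=s_{2}=1$.

(2) The condition $s=1$ is necessary, so assume it.
If $n$ is prime, Lemma \ref{small} applies, and no two of the relations $\emptyset,\Sigma$ meet in exactly one element.
Otherwise $n=ed$ with $e,d\ge3$ odd.
Choose $F$ of degree $e$ and $K/F$ of degree $d$, each with one real place.
A totally positive unit of $F$ of infinite order generates an admissible group $U$ for $K$.
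By Corollary \ref{nonsimple}, $X(K,U)$ is not geometrically Bott-Chern formal.

(3) Choose $K$ with $\cG=\mathfrak S_{n}$, and any admissible $U$.
The representation $\mathbf 1^{\perp}$ is irreducible, and $\cL\ne\Q^{\Sigma}$ by \eqref{adm}.
So $\cL=\Q\mathbf 1$, and the only relations are $\emptyset$ and $\Sigma$.
Both assertions follow.
\end{proof}

\end{document}
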